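\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vac}{\mathrm{vac}}
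\newcommand{\res}{\mathrm{res}}
\newcommand{\elem}{\mathrm{elem}}
\newcommand{\gB}{g_{\scriptscriptstyle\mathrm{BPHZ}}}
\newcommand{\pint}{\int^{\circ}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the equivalence between the Polchinski flow and Connes--Kreimer renormalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bruned, Laubie and Minguella: the series of renormalised Feynman diagrams of a Euclidean field theory solves the Polchinski equation with BPHZ boundary conditions. The proof covers vector-valued fields, derivative interactions and Taylor subtractions of every order, and it gives the formula for the renormalised potential. Once the half-edges are labelled, the extracted subgraph can be held fixed while the other edges are summed, and each of these sums solves a heat equation. No grafting, duality or resummation of counterterms is needed. We also show that one convention of the original paper, on the extraction of multiple edges, has to be dropped for general scale decompositions.
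\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note gives an elementary proof that two methods of perturbative renormalisation agree. One is the flow equation of Polchinski \cite{Pol84}. The other is the subtraction procedure of Bogoliubov, Parasiuk, Hepp and Zimmermann (BPHZ) \cite{BP57,Hep66,Zim69}, in the algebraic form due to Connes and Kreimer \cite{CK00}. The statement we prove is the main theorem of Bruned, Laubie and Minguella \cite{BLM26}. A theory is specified by a mollified propagator $G$ on the torus and a local potential $V$, polynomial in an $N$-component field $\phi$ and its derivatives. This includes the $P(\phi)$, $O(N)$ and Yang--Mills interactions.

The flow approach starts from a family of kernels $G_\lambda$ going from $G_0=G$ to $G_\infty=0$. With $\dot G_\lambda=\partial_\lambda G_\lambda$, it looks for a formal solution of
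\begin{equation}\label{eq:pol}
\partial_\lambda V_\lambda+\frac12\Tr(\dot G_\lambda\DD^2V_\lambda)+\frac12\DD V_\lambda\,\dot G_\lambda\,\DD V_\lambda=0\,.
\end{equation}
The counterterms in $V_0$ are fixed by prescribing the relevant part of $V_\infty$.

The Connes--Kreimer approach treats one diagram at a time. Let $\Pi_\lambda\Gamma$ be the amplitude of a diagram $\Gamma$ with propagator $G-G_\lambda$. Its renormalised amplitude is $\hat\Pi_\lambda\Gamma=(g\otimes\Pi_\lambda)\Delta\Gamma$, where $\Delta$ extracts and contracts divergent subgraphs and the character $g$ assigns constants to them. The \emph{BPHZ boundary conditions} of \cite{BLM26} are
\begin{equation}\label{eq:bphz}
\hat\Pi_\infty(\gamma,\fn)=0\qquad\text{for every divergent vacuum diagram }(\gamma,\fn)\,.
\end{equation}

\subsection{Main results}

The notation below is that of \cite{BLM26} and is defined in Section~\ref{sec:setting}. The first statement contains \cite[Theorem~1.1]{BLM26}.

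\begin{theorem}\label{thm:main}
For every character $g$, the ansatz
\begin{equation}\label{eq:ansatz}
V_\lambda[\phi]=\sum_{\Gamma\in F^\star}\frac{\alpha(\Gamma)\,\Gamma!}{S(\Gamma)}\,(\hat\Pi_\lambda\Gamma)[\phi]
\end{equation}
solves \eqref{eq:pol} on $(0,\infty)$, as a formal power series in the coupling constants. Exactly one character, denoted $\gB$, satisfies the boundary conditions \eqref{eq:bphz}. For this character the derivative expansion of $V_\infty-V$ has no relevant term: for every trigonometric polynomial $\phi$,
\begin{equation}\label{eq:Vinfty}
V_\infty[\phi]=V[\phi]+\sum_{\Gamma\in F^\star\setminus E^\star}\frac{\alpha(\Gamma)\,\Gamma!}{S(\Gamma)}
\sum_{\ell\,:\,\deg\Gamma+|\ell|>0}\frac{\hat\Pi_\infty(\vac\,\Gamma,\pi\ell)}{\ell!}\,(\Pi_0\res_\ell\Gamma)[\phi]\,.
\end{equation}
\end{theorem}

The value at the other end of the flow is the formula of \cite[Corollary~1.2]{BLM26}.

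\begin{corollary}\label{cor:V0}
For $g=\gB$, the renormalised potential is
\begin{equation}\label{eq:V0}
V_0[\phi]=\sum_{\Gamma\in F^\star}\frac{\alpha(\Gamma)\,\Gamma!}{S(\Gamma)}
\sum_{\ell\,:\,\deg\Gamma+|\ell|\leq0}\frac{\gB(\vac\,\Gamma,\pi\ell)}{\ell!}\,(\Pi_0\res_\ell\Gamma)[\phi]\,.
\end{equation}
\end{corollary}

The proof occupies Section~\ref{sec:proof} and quotes no result from the literature. Its idea is that extracting a set of edges $A$ amounts to applying to the rest of the integrand an operator $R_A$ which depends on nothing but $A$ and the vertex set. In particular, $R_A$ does not see how the remaining half-edges are paired. The sum over these pairings solves the heat equation, and hence so does $e^{V_\lambda}$. The same operator, applied to monomials, gives the boundary conditions. As in \cite{BLM26}, the mollification stays fixed and nothing is claimed about convergence of the series in the couplings.

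A few conventions of \cite{BLM26} have to be made precise, and we list them in Remark~\ref{rem:conv}. One more needs a correction. That paper requires parallel edges to be extracted together, whereas we allow every set of edges, as Hairer does in \cite{Hai18}. Section~\ref{sec:multi} shows that the change is necessary. With the restriction, the theorem is false for $\phi^4_4$ with the heat kernel decomposition. It remains true, by the same proof, when $\dot G_\lambda$ vanishes near the origin, as for the decomposition used in \cite[Section~3]{BLM26}.

\subsection{Literature}

The closest work is \cite{BLM26}, whose framework is adapted from \cite{Hai18}. Its proof introduces diagrams with a differentiated edge and three operations on diagrams, each with a morphism property. It then compares coefficients through a duality between grafting and cutting, treating reducible and irreducible diagrams separately. We need none of these steps. For the boundary conditions we follow the plan of \cite[Section~4.3]{BLM26}, but the comparison of the two coproducts reduces to the Leibniz rule.

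There is also a classical route to statements of this kind. One first proves that BPHZ subtractions add up to counterterms in the action, and then applies the unrenormalised theory to the new action. A short account of the first step is given by Kennedy \cite[Section~3.3]{Ken96}, who credits Anikin, Polivanov and Zavialov \cite{APZ73}; it regroups the subtracted subgraphs into new vertices by a multinomial identity. Hamilton \cite{Ham15} identifies Costello's effective theory \cite{Cos11} with the one produced by the BPHZ algorithm, in a scheme based on singular parts, and sets up for this an equivalence between contraction and insertion of graphs. For vacuum diagrams, see \cite{BH25,BKT25}. Our proof omits the step of regrouping: the equivalence with counterterms comes out as a consequence (Remark~\ref{rem:wick}). Other diagrammatic or Hopf-algebraic solutions of the flow equation are given in \cite{Son03,Bec,GKM04,KM08}.

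The individual devices used here are known, and our contribution is the shorter argument obtained by combining them. Counterterms are written as distributions supported on diagonals in \cite{BP57,Hep66}. Labelling half-edges to remove symmetry factors is standard \cite[Lemma~2.14]{Yea08}, and it is used in the duality lemma of \cite{BLM26}. The heat equation for a sum over all graphs, and the nonlinear equation for its logarithm, appear for unrenormalised graphs in \cite{Art10}; see also \cite[Chapter~2]{Cos11}. An exchange between the sum over subtractions and the sum over a distinguished line appears in \cite[Section~3.2]{Ken96}.

\section{Setting}\label{sec:setting}

\subsection{Fields and the Polchinski flow}

Let $\Lambda=(\R/\Z)^d$. We identify functions on $\Lambda$ with periodic functions on $\R^d$. A \emph{field} is a smooth map $\phi\colon\Lambda\to\R^N$. A \emph{kernel} is a smooth map $K\colon\Lambda\to\R^{N\times N}$ with $K(-x)=K(x)^{\mathsf T}$. We fix kernels $(G_\lambda)_{\lambda\in[0,\infty]}$ with $G_0=G$ and $G_\infty=0$, such that $\lambda\mapsto G_\lambda$ is continuously differentiable from $(0,\infty)$ to $C^\infty$. We set
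\[
C_\lambda=G-G_\lambda\,,\qquad\text{so that}\qquad C_0=0\,,\qquad\partial_\lambda C_\lambda=-\dot G_\lambda\,.
\]
No positivity is assumed. We also fix a number $\sigma$, the order of the free operator, which enters only through the degree.

All functionals below are polynomials in $\phi$ with distributional coefficients, or formal series of such polynomials. The expressions $\Tr(K\DD^2U)$ and $\DD U\,K\,\DD U$ denote the distributions $\DD^2U$ and $\DD U\otimes\DD U$ on $\Lambda^2$, tested against $K(y-z)$.

\subsection{Feynman diagrams and their renormalisation}

A \emph{matching} of a set is a collection of disjoint two-element subsets. It need not cover the set.

\begin{definition}
A \emph{forest} $\Gamma$ consists of a finite set $\cV$ of vertices, a finite set $H$ of half-edges, and a matching $\cE$ of $H$, whose elements are the edges. Each half-edge $h$ is attached to a vertex $v(h)$ and carries a component $\ft(h)\in\{1,\dots,N\}$ and a derivative $\fe(h)\in\N^d$. The unmatched half-edges are the \emph{legs}, and their set is $\cL$. A \emph{diagram} is a non-empty connected forest. The \emph{symmetry factor} $S(\Gamma)$ is the number of pairs of permutations of $\cV$ and $H$ that preserve all these data.
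\end{definition}

For $x\in(\R^d)^{\cV}$, a half-edge $h$, a pair $e=\{h,h'\}$ and a kernel $K$, put
\[
\phi_h(x)=\partial^{\fe(h)}\phi_{\ft(h)}(x_{v(h)})\,,\qquad
K_e(x)=\partial_y^{\fe(h)}\partial_z^{\fe(h')}K_{\ft(h)\ft(h')}(y-z)\Big|_{y=x_{v(h)},\,z=x_{v(h')}}\,.
\]
The second expression is symmetric in $h$ and $h'$. The amplitude of $\Gamma$ is
\[
(\Pi_\lambda\Gamma)[\phi]=\int_{\Lambda^{\cV}}\prod_{e\in\cE}C_{\lambda,e}\prod_{h\in\cL}\phi_h\,.
\]

A diagram is \emph{elementary} if it has one vertex and no edge. The theory is given by a set $E^\star$ of pairwise non-isomorphic elementary diagrams and by coupling constants $\alpha(\tau)$, $\tau\in E^\star$, which we treat as indeterminates:
\[
V=\sum_{\tau\in E^\star}\alpha(\tau)\,\Pi_0\tau\,.
\]
For a vertex $v$ of a forest, let $\elem(v)$ be the elementary diagram formed by $v$ and its half-edges. Let $F^\star$ be the set of isomorphism classes of diagrams in which every $\elem(v)$ is isomorphic to an element of $E^\star$. Let $\fF^\star$ be the corresponding set of forests, including the empty one. For $\Gamma\in\fF^\star$, set
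\[
\alpha(\Gamma)=\prod_{v\in\cV}\alpha(\elem(v))\,,\qquad\Gamma!=\prod_{v\in\cV}S(\elem(v))\,.
\]
Only finitely many forests contribute to a given monomial in the couplings.

A \emph{vacuum diagram} $(\gamma,\fn)$ is a diagram $\gamma$ without legs, with a decoration $\fn\colon\cV\to\N^d$. Its amplitude is an integral with one vertex pinned at the origin. For a non-empty finite set $J$ and a function $f$ on $(\R^d)^J$, put
\[
\pint f=\frac1{|J|}\sum_{j\in J}\int_{Q^{J\setminus\{j\}}}f\big|_{y_j=0}\,\dd y\,,\qquad Q=[-\tfrac12,\tfrac12)^d\,.
\]
If $f$ is periodic in each variable and $z+\cdot$ denotes translation of all variables by $z$, then
\begin{equation}\label{eq:pin}
\int_{\Lambda^J}f=\int_\Lambda\Big(\pint f(z+\cdot)\Big)\dd z\,.
\end{equation}
Writing $x^{\fn}=\prod_vx_v^{\fn(v)}$, we set $\Pi_\lambda(\gamma,\fn)=\pint x^{\fn}\prod_{e\in\cE}C_{\lambda,e}$. The degrees are
\[
\deg\Gamma=\sum_{\{h,h'\}\in\cE}\big(\sigma-d-|\fe(h)|-|\fe(h')|\big)+d(|\cV|-1)\,,\qquad\deg(\gamma,\fn)=\deg\gamma+|\fn|\,.
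\]
A vacuum diagram is \emph{divergent} if it has at least one edge and non-positive degree.

\begin{definition}
A \emph{character} is a real function $g$ on isomorphism classes of vacuum diagrams which vanishes in positive degree and equals $1$ on the single vertex with no edge and $\fn=0$.
\end{definition}

Let $A$ be a matching of $H$. We write $H_A$ for the set of half-edges that it does not cover, $\cV/A$ for the set of connected components of the graph $(\cV,A)$, isolated vertices included, and $[v]$ for the component of $v$. For $\fm\colon\cV\to\N^d$, let $g(A,\fm)$ be the product of the values of $g$ on these components, viewed as vacuum diagrams decorated by $\fm$. It vanishes for all but finitely many $\fm$.

For a map $\ell$ from a set of half-edges to $\N^d$, put $\pi\ell(v)=\sum_{v(h)=v}\ell(h)$ and $\ell!=\prod_h\ell(h)!$. If $A\subset\cE$ and $\ell\colon H_A\to\N^d$, the contracted forest $\Gamma/(A,\ell)$ has vertices $\cV/A$, half-edges $H_A$, edges $\cE\setminus A$ and derivatives $\fe+\ell$. For a diagram $\Gamma$, we let $\vac\,\Gamma$ be $\Gamma$ without its legs and, for $\ell\colon\cL\to\N^d$, we let $\res_\ell\Gamma=\Gamma/(\cE,\ell)$.

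\begin{definition}
The \emph{renormalised amplitudes} of a forest and of a vacuum diagram are
\begin{align}
\hat\Pi_\lambda\Gamma&=\sum_{A\subset\cE}\ \sum_{\ell\colon H_A\to\N^d}\frac{g(A,\pi\ell)}{\ell!}\;\Pi_\lambda\big(\Gamma/(A,\ell)\big)\,,\label{eq:ren}\\
\hat\Pi_\lambda(\gamma,\fn)&=\sum_{A\subset\cE}\ \sum_{\ell\colon H_A\to\N^d}\ \sum_{\fm\leq\fn}\binom{\fn}{\fm}\frac{g(A,\fm+\pi\ell)}{\ell!}\;\Pi_\lambda\big(\gamma/(A,\ell),\fn-\fm\big)\,.\label{eq:renvac}
\end{align}
In the last factor, $\fn-\fm$ is summed over each contracted component.
\end{definition}

These are $(g\otimes\Pi_\lambda)\Delta\Gamma$ and $(g\otimes\Pi_\lambda)\Delta^-(\gamma,\fn)$ of \cite[Section~2.2]{BLM26}, written out. The restriction to divergent subgraphs is contained in the definition of a character.

\begin{remark}[Conventions]\label{rem:conv}
\leavevmode
\begin{enumerate}
\item We take $\dot G_\lambda=\partial_\lambda G_\lambda$, as in \cite[Section~3]{BLM26}. Then \eqref{eq:pol} is the equation for $\log\E\,e^{V_0[\phi+\zeta]}$. For $-\log\E\,e^{-V_0[\phi+\zeta]}$ the quadratic term changes sign. That case follows by substituting $\alpha\to-\alpha$ and $V_\lambda\to-V_\lambda$.
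\item Edges are drawn with arrows in \cite{BLM26}, but the arrows must be ignored in $F^\star$ and in $S(\Gamma)$. For $\phi^4$, equation \eqref{eq:pol} forces the weight $8=(4!)^2/(2\cdot3!^2)$ on the tree with two vertices. Counting only automorphisms that preserve the arrow would give $16$.
\item Diagrams without legs belong to $F^\star$ and give the constant term of $V_\lambda$. Components are recorded on all half-edges, so that $\elem(v)$ is defined when $N>1$.
\item The base points of extracted and contracted diagrams, and the meaning of a monomial on the torus, are left open in \cite{BLM26}. We average over base points and use coordinates in $Q$. Any other bounded fundamental domain, and any isomorphism-invariant probability weights on the vertices that ignore the decorations, would serve equally well in the proof.
\end{enumerate}
\end{remark}

\section{Equivalence proof}\label{sec:proof}

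Section~\ref{sec:integrand} rewrites both renormalised amplitudes with a single operator. Section~\ref{sec:taylor} deduces the derivative expansion, Section~\ref{sec:label} removes the symmetry factors, and Section~\ref{sec:end} concludes.

\subsection{Extraction as an operator on integrands}\label{sec:integrand}

For a matching $A$ of $H$ and a smooth function $f$ on $(\R^d)^{\cV}$, define a function of $y\in(\R^d)^{\cV/A}$ by the finite sum
\[
(R_Af)(y)=\sum_{\fm\colon\cV\to\N^d}\frac{g(A,\fm)}{\fm!}\,(\partial^{\fm}f)\big((y_{[v]})_{v\in\cV}\big)\,.
\]
The operator $R_A$ does not depend on $\lambda$, on $\phi$, or on the edges outside $A$.

\begin{lemma}\label{lem:R}
For a forest $\Gamma$, let $I_A=\prod_{e\in\cE\setminus A}C_{\lambda,e}$ and $\Phi=\prod_{h\in\cL}\phi_h$. Then
\[
(\hat\Pi_\lambda\Gamma)[\phi]=\sum_{A\subset\cE}\int_{\Lambda^{\cV/A}}R_A(I_A\Phi)\,,
\]
and, if $\Gamma$ is a diagram,
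\[
\hat\Pi_\lambda(\vac\,\Gamma,\fn)=\sum_{A\subset\cE}\pint R_A(I_A\,x^{\fn})\,.
\]
\end{lemma}

\begin{proof}
View $I_A\Phi$ as a function of one variable $x_h$ for each $h\in H_A$, restricted to $x_h=x_{v(h)}$. Adding $\ell$ to $\fe$ then amounts to applying $\partial^\ell=\prod_h\partial_{x_h}^{\ell(h)}$. Since $\partial_{x_v}=\sum_{v(h)=v}\partial_{x_h}$, the multinomial theorem gives
\[
\frac{\partial^{\fm}}{\fm!}=\sum_{\pi\ell=\fm}\frac{\partial^\ell}{\ell!}\,.
\]
Inserting this into $R_A(I_A\Phi)$ and integrating gives the term $A$ of \eqref{eq:ren}. In $R_A(I_Ax^{\fn})$, some of the derivatives fall on the monomial instead. As $\partial^{\fm}x^{\fn}/\fm!=\binom{\fn}{\fm}x^{\fn-\fm}$, we obtain the term $A$ of \eqref{eq:renvac}.
\end{proof}

\subsection{Taylor expansion of the legs}\label{sec:taylor}

The next statement identifies the quantities in \eqref{eq:bphz} as the coefficients of the derivative expansion.

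\begin{lemma}\label{lem:taylor}
For every diagram $\Gamma$, every $\lambda\in[0,\infty]$ and every trigonometric polynomial $\phi$,
\[
(\hat\Pi_\lambda\Gamma)[\phi]=\sum_{\ell\colon\cL\to\N^d}\frac{\hat\Pi_\lambda(\vac\,\Gamma,\pi\ell)}{\ell!}\,(\Pi_0\res_\ell\Gamma)[\phi]\,.
\]
\end{lemma}

\begin{proof}
The formula $\mu(f)=\sum_{A\subset\cE}\pint R_A(I_Af)$ defines a compactly supported distribution on $(\R^d)^{\cV}$. Simultaneous translation of all variables fixes $I_A$ and commutes with $R_A$. Hence Lemma~\ref{lem:R} and \eqref{eq:pin} give
\[
(\hat\Pi_\lambda\Gamma)[\phi]=\int_\Lambda\mu\big(\Phi(z+\cdot)\big)\,\dd z\,,\qquad\mu(x^{\fn})=\hat\Pi_\lambda(\vac\,\Gamma,\fn)\,.
\]
It remains to insert the Taylor series
\[
\Phi(z+x)=\sum_{\ell\colon\cL\to\N^d}\frac{x^{\pi\ell}}{\ell!}\prod_{h\in\cL}\partial^{\fe(h)+\ell(h)}\phi_{\ft(h)}(z)\,,
\]
which converges absolutely with all its derivatives, uniformly for $z\in\Lambda$ and bounded $x$.
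\end{proof}

\subsection{Labelled forests}\label{sec:label}

For $\tau=(\tau_1,\dots,\tau_n)\in(E^\star)^n$, place a copy of $\tau_i$ at vertex $i$ of $\{1,\dots,n\}$. Each matching $M$ of the resulting set of half-edges is the edge set of a forest, which we denote by $\Gamma_{\tau,M}$.

\begin{lemma}\label{lem:label}
The ansatz \eqref{eq:ansatz} satisfies
\[
e^{V_\lambda}=\sum_{n\geq0}\frac1{n!}\sum_{\tau\in(E^\star)^n}\alpha(\tau_1)\cdots\alpha(\tau_n)\sum_M\hat\Pi_\lambda\Gamma_{\tau,M}\,.
\]
\end{lemma}

\begin{proof}
The quantities $\alpha(\Gamma)$, $\Gamma!$ and $\hat\Pi_\lambda\Gamma$ are multiplicative under disjoint union. A forest made of $m_i$ copies of pairwise non-isomorphic diagrams $\Gamma_i$ has symmetry factor $\prod_im_i!\,S(\Gamma_i)^{m_i}$. Expanding the exponential therefore gives
\[
e^{V_\lambda}=\sum_{\Gamma\in\fF^\star}\frac{\alpha(\Gamma)\,\Gamma!}{S(\Gamma)}\,\hat\Pi_\lambda\Gamma\,.
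\]
Let $\Gamma\in\fF^\star$ have $n$ vertices. There are $n!\,\Gamma!$ ways to number its vertices and to choose, for each $v$, an isomorphism from $\elem(v)$ to an element of $E^\star$. Such a choice is the same thing as a pair $(\tau,M)$ together with an isomorphism $\Gamma\to\Gamma_{\tau,M}$. So exactly $n!\,\Gamma!/S(\Gamma)$ pairs satisfy $\Gamma_{\tau,M}\cong\Gamma$.
\end{proof}

\subsection{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The equation.} Fix $\tau\in(E^\star)^n$. Choosing a matching $M$ and then a subset $A\subset M$ is the same as choosing a matching $A$ and then a matching $B=M\setminus A$ of $H_A$. By Lemma~\ref{lem:R},
\begin{equation}\label{eq:swap}
\sum_M\hat\Pi_\lambda\Gamma_{\tau,M}=\sum_A\int_{\Lambda^{\cV/A}}R_AW_A\,,\qquad
W_A=\sum_B\ \prod_{e\in B}C_{\lambda,e}\prod_{h\in H_{A\cup B}}\phi_h\,.
\end{equation}
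The product rule gives
\begin{equation}\label{eq:two}
\begin{aligned}
-\partial_\lambda W_A&=\sum_B\ \sum_{e\in B}\dot G_{\lambda,e}\prod_{e'\in B\setminus\{e\}}C_{\lambda,e'}\prod_{h\in H_{A\cup B}}\phi_h\,,\\
\tfrac12\Tr(\dot G_\lambda\DD^2W_A)&=\sum_{B'}\ \sum_{\substack{e\subset H_{A\cup B'}\\|e|=2}}\dot G_{\lambda,e}\prod_{e'\in B'}C_{\lambda,e'}\prod_{h\in H_{A\cup B'}\setminus e}\phi_h\,,
\end{aligned}
\end{equation}
where $B$ and $B'$ run over the matchings of $H_A$, and the factor $\frac12$ turns ordered pairs of legs into unordered ones. The substitution $B=B'\cup\{e\}$ identifies the two sums term by term.

The map $f\mapsto\int R_Af$ is a distribution independent of $\lambda$ and $\phi$, so it commutes with both operations in \eqref{eq:two}. By \eqref{eq:swap} and Lemma~\ref{lem:label},
\[
\partial_\lambda e^{V_\lambda}+\tfrac12\Tr\big(\dot G_\lambda\DD^2e^{V_\lambda}\big)=0\,.
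\]
Since $\DD^2e^{V_\lambda}=e^{V_\lambda}(\DD^2V_\lambda+\DD V_\lambda\otimes\DD V_\lambda)$, multiplication by $e^{-V_\lambda}$ gives \eqref{eq:pol}.

\emph{The boundary conditions.} Let $(\gamma,\fn)$ be divergent. In \eqref{eq:renvac}, the term $A=\cE$ equals $g(\gamma,\fn)$, because a single pinned vertex has amplitude $1$ if its decoration is zero and $0$ otherwise. All other terms involve $g$ only on diagrams with fewer edges. By induction on the number of edges, \eqref{eq:bphz} therefore has exactly one solution $\gB$. Now apply Lemma~\ref{lem:taylor} at $\lambda=\infty$ to each term of \eqref{eq:ansatz}. The elementary diagrams have $\Gamma!=S(\Gamma)$ and add up to $V$. For every other diagram, \eqref{eq:bphz} removes the terms with $\deg\Gamma+|\ell|\leq0$. This is \eqref{eq:Vinfty}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V0}]
Since $C_0=0$, only the term $A=\cE$ survives in \eqref{eq:ren} at $\lambda=0$. Thus
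\[
\hat\Pi_0\Gamma=\sum_{\ell\colon\cL\to\N^d}\frac{\gB(\vac\,\Gamma,\pi\ell)}{\ell!}\,\Pi_0\res_\ell\Gamma\,,
\]
and $\gB(\vac\,\Gamma,\pi\ell)$ vanishes unless $\deg\Gamma+|\ell|\leq0$.
\end{proof}

\begin{remark}\label{rem:wick}
Suppose that $C_\lambda$ is the covariance of a centred Gaussian field $\zeta$. Wick's formula says that $W_A=\E\prod_{h\in H_A}(\phi+\zeta)_h$, while at $\lambda=0$ we have $W_A=\prod_{h\in H_A}\phi_h$. Then \eqref{eq:swap} and Lemma~\ref{lem:label} give $e^{V_\lambda[\phi]}=\E\,e^{V_0[\phi+\zeta]}$. This is the classical equivalence between subtractions and counterterms, with the counterterms \eqref{eq:V0}.
\end{remark}

\section{On the extraction of multiple edges}\label{sec:multi}

This section is not needed for the proof above. It settles what happens under the \emph{restricted rule} of \cite[Section~2.2]{BLM26}, in which \eqref{eq:ren} and \eqref{eq:renvac} run only over the sets $A$ that contain all or none of the edges joining any two given vertices.

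\begin{proposition}\label{prop:multi}
Define the renormalised amplitudes by the restricted rule.
\begin{enumerate}
\item If $\dot G_\lambda$ vanishes near the origin for each $\lambda\in(0,\infty)$, then Theorem~\ref{thm:main} and Corollary~\ref{cor:V0} still hold.
\item Let $N=1$, $d=4$, $\sigma=2$, $G\neq0$ and $V=\alpha\int\phi^4$. If $\lambda\mapsto G_\lambda(0)$ is not constant on $(0,\infty)$, then the ansatz \eqref{eq:ansatz} with its BPHZ character does not solve \eqref{eq:pol}.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Lemma~\ref{lem:R} holds term by term. The restricted rule ignores the legs, respects disjoint unions and allows $A=\cE$. So the only step to check is the comparison in \eqref{eq:two}, where $B$ and $B'$ may now contain no edge parallel to an edge of $A$. If both ends of $e$ lie in one component of $(\cV,A)$, then $\dot G_{\lambda,e}$ vanishes near the points at which $R_A$ evaluates, and $R_A$ kills the term. Any other $e$ is parallel to no edge of $A$. Thus $B=B'\cup\{e\}$ still identifies the remaining terms.

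2. We compare the restricted ansatz with the unrestricted one, each with its own BPHZ character. Their field-dependent terms of order $\alpha$ agree. At order $\alpha^2$, a diagram with legs has at most three edges. A set $A$ excluded by the rule is connected, spans both vertices and has degree $4-2|A|$. It can contribute only if $|A|=2$ and the diagram has three edges, hence two legs. In particular, the quartic terms of order $\alpha^2$ agree, and the two characters agree on the graphs with at most two edges that occur here.

There are two kinds of excluded sets with $|A|=2$. The first is an edge with a loop. For it, \eqref{eq:bphz} gives
\[
\gB(\text{loop})=-G(0)\,,\qquad\gB(\text{edge with loop})=-\big(G(0)+\gB(\text{loop})\big)\int_\Lambda G=0\,.
\]
The second is a double edge, on which $\gB=-\int_\Lambda G^2$. It occurs three times in the diagram with a triple edge, whose weight is $(4!)^2/(2\cdot3!)=48$. The values of the characters on graphs with three edges enter only through terms independent of $\lambda$. So, at order $\alpha^2$, the quadratic parts of the two series differ by
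\[
144\,\alpha^2\,C_\lambda(0)\int_\Lambda G^2\int_\Lambda\phi^2
\]
plus a functional independent of $\lambda$. Their derivatives in $\lambda$ therefore differ. But \eqref{eq:pol} determines this derivative from the quartic terms of order $\alpha^2$ and the field-dependent terms of order $\alpha$, which are the same for both series. The unrestricted series solves \eqref{eq:pol} by Theorem~\ref{thm:main}, so the restricted one does not.
\end{proof}

\end{document}
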